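\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{subs}[theorem]{}
\numberwithin{equation}{section}

\def\bC{\mathbb C}\def\bZ{\mathbb Z}\def\bQ{\mathbb Q}\def\bR{\mathbb R}
\def\bA{\mathbb A}\def\bP{\mathbb P}\def\bL{\mathbb L}\def\bG{\mathbb G}
\def\cO{\mathcal O}\def\cH{\mathcal H}\def\cE{\mathcal E}\def\cG{\mathcal G}
\def\sX{\mathscr X}\def\al{\alpha}
\def\hsp{\mathrm{hsp}}\def\Var{\mathrm{Var}}\def\gr{\mathrm{gr}}
\def\Zst{Z^{\mathrm{st}}}

\title{A sum rule for the poles of topological zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

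\begin{abstract}
For an isolated hypersurface singularity of any dimension we prove an exact relation between the poles of the topological zeta functions and the Hodge spectrum. The poles, weighted by residues, form a distribution. Its mass is the Milnor number and its mean is determined by the variance of the spectrum. The distribution is a scaling limit of spectra attached to contact loci, and it satisfies the Thom--Sebastiani rule. For a family of Calabi--Yau varieties over a compact curve we prove a global formula relating the poles at all fibers to the degrees of the Hodge bundles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f\in\bC[x_1,\dots,x_n]$ be a non-zero polynomial with $f(0)=0$. According to the monodromy conjecture, the poles of the motivic zeta function of $f$ and of its specializations are governed by the vanishing cycles of $f$. For general $f$ this is known for poles that are extremal in some sense. The remarkable poles found in \cite{BLSZ} were shown to be roots of the $b$-function in \cite{BSZ}, and the poles of order at least $n-1$ are treated in \cite{E}. The other poles are what remains of a long list of candidates after cancellations, and little is known to connect them with the Milnor fiber.

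In this article we prove an identity in which these poles take part together with the extremal ones. It holds for every isolated singularity, with no assumption on the dimension, the resolution, or the orders of the poles. It says that a weighted mean of the poles can be read from the mixed Hodge structure of the Milnor fiber. This falls short of the monodromy conjecture: we constrain the poles collectively, and we do not show that an individual pole gives a monodromy eigenvalue.

We first recall the zeta functions involved. Let $\rho:Y\to\bA^n$ be a log resolution of $f$ that is an isomorphism away from $f^{-1}(0)$. Write $\rho^*\mathrm{div}(f)=\sum_{i\in S}N_iE_i$ and $K_\rho=\sum_{i\in S}(\nu_i-1)E_i$. For $\emptyset\ne I\subset S$ set
\[
E_I^\circ=\bigcap_{i\in I}E_i\setminus\bigcup_{j\notin I}E_j,\qquad
\chi_I=\chi\big(E_I^\circ\cap\rho^{-1}(0)\big),\qquad N_I=\gcd_{i\in I}N_i .
\]
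We abbreviate $\chi_i$, $\chi_{ij}$, $N_{ij}$ for subsets with one or two elements. For $d\ge1$, the local topological zeta function twisted by $d$ is
\[
Z_f^{(d)}(s)=\sum_{I:\ d\mid N_I}\chi_I\prod_{i\in I}\frac1{\nu_i+N_is}.
\]
By Denef and Loeser \cite{DL92}, it does not depend on $\rho$, and $Z_f^{(1)}(0)=1$. Let $J_2$ be Jordan's totient function, characterized by $\sum_{d\mid N}J_2(d)=N^2$, and put
\begin{equation}\label{eqZst}
\Zst_f(s):=\sum_{d\ge1}J_2(d)\,Z^{(d)}_f(s)=\sum_I\chi_I\,N_I^2\prod_{i\in I}\frac1{\nu_i+N_is}.
\end{equation}

\begin{definition}\label{defP}
Expand in partial fractions
\[
\Phi_f(s):=(-1)^{n-1}\Big(\Zst_f(s)+\frac{Z_f^{(1)}(s)-1}{s}\Big)=\sum_{\al}\sum_{k\ge1}\frac{r_{\al,k}}{(s+\al)^k}.
\]
The {\it pole distribution} of $f$ is the distribution $P_f$ on $\bR$ given by
\[
\langle P_f,\varphi\rangle=\sum_{\al,k}r_{\al,k}\,\frac{(-1)^{k-1}\varphi^{(k-1)}(\al)}{(k-1)!}.
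\]
Equivalently, $P_f$ has finite support and $\Phi_f(s)=\langle P_f,(s+x)^{-1}\rangle$, where $x$ is the coordinate on $\bR$.
\end{definition}

If $\al$ lies in the support of $P_f$, then $-\al$ is a pole of some $Z^{(d)}_f$. When the poles of $\Phi_f$ are simple, $P_f=\sum_\al r_{\al,1}\delta_\al$ is a signed measure.

Suppose now that the origin is an isolated critical point of $f$, with Milnor number $\mu$. The Hodge spectrum $\beta_1\le\dots\le\beta_\mu$ of $f$ lies in $(0,n)$ and is symmetric about $n/2$, and the numbers $e^{2\pi i\beta_j}$ are the monodromy eigenvalues. The variance of the spectrum is
\[
\Var(f)=\frac1\mu\sum_{j=1}^\mu\Big(\beta_j-\frac n2\Big)^2 .
\]
A'Campo's formula \cite{AC} amounts to $\langle P_f,1\rangle=\mu$. So we can define the {\it mean pole}
\[
\bar\al(f):=\frac{\langle P_f,x\rangle}{\mu}=\frac1\mu\sum_\al(\al\, r_{\al,1}-r_{\al,2}).
\]
The main result is the following.

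\begin{theorem}\label{thmA}
If $f$ has an isolated critical point at the origin, then
\[
\bar\al(f)=\frac n2-6\,\Var(f).
\]
Equivalently, for every log resolution,
\begin{equation}\label{eqMain}
12\sum_{j=1}^\mu\Big(\beta_j-\frac n2\Big)^2=n\mu+2(-1)^n\bigg(\sum_i\Big(\nu_i-\frac1{N_i}\Big)\chi_i-\sum_{i<j}\frac{N_{ij}^2}{N_iN_j}\,\chi_{ij}\bigg).
\end{equation}
\end{theorem}

For example, the plane curve $y^4+2x^3y^2+x^6+x^5y$ has remarkable numbers $5/12$ and $11/26$, and it is observed in \cite{BLSZ} that $11/26$ is not a spectral number. Here $P_f=2\delta_{5/12}+14\delta_{11/26}$. Thus the spectrum does register the second pole, through its variance.

The spectrum is computed from a resolution by means of the Hodge numbers of cyclic covers of all strata. Formula (\ref{eqMain}) shows that for its variance the Euler characteristics of the strata of codimension one and two suffice.

When $P_f=\mu\,\delta_{\beta_1}$, Theorem \ref{thmA} reads $\Var(f)=(\beta_\mu-\beta_1)/12$. This is the identity that Hertling \cite{H} and Dimca \cite{D} proved for quasi-homogeneous singularities, and Theorem \ref{thmA} extends it to all isolated singularities. The inequality $\Var(f)\le(\beta_\mu-\beta_1)/12$ proposed in \cite{H} holds for $f$ exactly when $\bar\al(f)$ is at least the minimal exponent $\beta_1$. We make no claim about this inequality. For plane curves it was proved by Saito \cite{S} and Br\'elivet \cite{Br}, who computed the variance explicitly in that case.

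The definition of $P_f$ is explained by an interpretation in terms of jets, for which the singularity need not be isolated. Identify the $m$-jets on $\bA^n$ centered at the origin with $\bA^{nm}$, and let
\[
f_m:\bA^{nm}\to\bA^1
\]
send a jet $\gamma$ to the coefficient of $t^m$ in $f(\gamma(t))$. For a polynomial $W$ vanishing at the origin, let $\sigma(W;y)\in\bZ[y^{\bQ}]$ be its spectrum, with the sign convention of \ref{subsSp}. In the isolated case $\sigma(f;y)=(-1)^n\sum_jy^{\beta_j}$. The spectrum of $f_m$ is a Hodge invariant of the contact loci of $f$, see Lemma \ref{lemJet}. Let $N=\mathrm{lcm}(N_i\mid i\in S)$.

\begin{theorem}\label{thmB}
Let $f$ be any non-zero polynomial with $f(0)=0$.
\begin{enumerate}
\item For every real $\tau>0$,
\[
\lim_{m\to\infty,\ N\mid m}\sigma\big(f_m;e^{-\tau/m}\big)=(-1)^n\langle P_f,e^{-\tau x}\rangle .
\]
\item If $g$ is another such polynomial in a disjoint set of variables, then $P_{f+g}=P_f*P_g$, where $*$ is the convolution.
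\end{enumerate}
\end{theorem}

Part (2) is deduced from part (1) and the Thom--Sebastiani theorem for the spectrum \cite{DL99}. For suspensions, formulas for the individual twisted zeta functions can be found in \cite{AGGL}. The remarkable numbers do not satisfy the Thom--Sebastiani rule, and we revisit the example of \cite{BLSZ} in \ref{subsTS}.

For the first moment no limit is needed. The mean spectral number of $f_m$ is determined by the spectrum of $f$:

\begin{corollary}\label{corJet}
If $f$ has an isolated critical point at the origin and $m$ is a positive multiple of $N$, then $\sigma(f_m;1)=(-1)^n\mu$ and
\[
\frac{\partial_y\sigma(f_m;1)}{\sigma(f_m;1)}=\frac{(m-1)n}{2}-6m\,\Var(f).
\]
\end{corollary}

\begin{subs}{\bf Calabi--Yau families.}\label{subsCY}
Let $C$ be a smooth projective complex curve. Let $X$ be a smooth projective geometrically connected variety of dimension $r\ge1$ over $\bC(C)$, with a nowhere vanishing $r$-form $\omega$. Choose a smooth projective variety $Y$ with a morphism $\pi:Y\to C$ whose generic fiber is $X$ and whose fibers have simple normal crossings. For $c\in C$ write $\pi^*c=\sum_{i\in S_c}N_iE_i$. Let $\nu_i\in\bZ$ be the order along $E_i$ of $\omega$, viewed as a rational section of the logarithmic relative canonical bundle. Define $P_{X,\omega,c}$ by
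\[
\big\langle P_{X,\omega,c},(s+x)^{-1}\big\rangle=\sum_{\emptyset\ne I\subset S_c}\chi(E_I^\circ)\,N_I^2\prod_{i\in I}\frac1{\nu_i+N_is}.
\]
This distribution has mass $\chi(X)$, the Euler characteristic of a general fiber. It equals $\chi(X)\delta_0$ for all but finitely many $c$. It is determined by the motivic zeta function of $(X,\omega)$ at $c$, whose poles are the subject of the monodromy property of Halle and Nicaise \cite{HN}. In particular it does not depend on $Y$, see \ref{subsInd}.

Let $d^{p,q}\in\bQ$ be the parabolic degree of the Hodge bundle with generic fiber $H^q(X,\Omega^p_X)$. That is, pass to a finite cover of $C$ on which the local monodromies are unipotent, take the degree of the Hodge bundle of the canonical extension, and divide by the degree of the cover.

\begin{theorem}\label{thmC}
With the notation above,
\[
\sum_{c\in C}\langle P_{X,\omega,c},x\rangle=12\sum_{p,q}(-1)^{p+q}\,p\,d^{p,q}.
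\]
Moreover, if $w_c=\min_{i\in S_c}\nu_i/N_i$, then
\begin{equation}\label{eqCY}
\sum_{c\in C}\langle P_{X,\omega,c},x-w_c\rangle=12\sum_{p,q}(-1)^{p+q}\,p\,d^{p,q}-\chi(X)\,d^{r,0}.
\end{equation}
\end{theorem}

So if the right-hand side of (\ref{eqCY}) is non-zero, then at some fiber there is a multiple pole or a pole different from $-w_c$.
\end{subs}

\begin{subs}{\bf Related work.}
The proofs of Theorems \ref{thmA} and \ref{thmC} use the idea of Libgober and Wood \cite{LW} of expanding the Riemann--Roch formula for the $\chi_y$-genus to second order. Batyrev \cite{Ba} extended that idea to stringy Hodge numbers. Here it is combined with an average over the Deligne extensions, which removes all self-intersection numbers of the $E_i$ and leaves only Euler characteristics.

The weighted sum of degrees in Theorem \ref{thmC} is the degree of the BCOV line bundle. Its relation with degenerate fibers was studied through analytic torsion in \cite{FLY} and \cite{EFM}, and Theorem \ref{thmC} should be seen as a version, in terms of poles, of the Riemann--Roch formulas underlying that work. The closest work we know to Theorem \ref{thmA} is that of Eriksson and Freixas i Montplet \cite{EF}, which relates the asymptotics of analytic torsion to the spectrum. We are not aware of an earlier identity between the spectrum and the location of the poles.
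\end{subs}

\begin{subs}{\bf Outline.}
Section \ref{secPre} collects the results that we quote. In Section \ref{secJets} we prove Theorem \ref{thmB}. Section \ref{secRR} contains the computation with characteristic classes. It is applied in Section \ref{secProofs} to prove Theorem \ref{thmA}, Corollary \ref{corJet}, and Theorem \ref{thmC}. Section \ref{secEx} gives examples.
\end{subs}

\section{Preliminary material}\label{secPre}

\begin{subs}{\bf Spectra.}\label{subsSp}
For a mixed Hodge structure $H$ with an automorphism $T$ of finite order, set
\[
\hsp(H)=\sum_{\theta\in[0,1)}\sum_p\dim\gr_F^pH_\theta\cdot y^{p+\theta},
\]
where $H_\theta\subset H_\bC$ is the eigenspace of $T$ for $e^{2\pi i\theta}$. For graded $H$ we take the alternating sum. On Milnor and limit cohomology, $T$ is the semisimple part of the monodromy of the local system. This monodromy is the inverse of the pullback by the geometric monodromy. Accordingly, if the $m$-th roots of unity act on a variety $V$, we put $\hsp[V]=\hsp(H^*_c(V))$ with $T$ the inverse of the pullback by $e^{2\pi i/m}$. If no action is specified, it is trivial. This invariant is additive, multiplication by $\bL=[\bA^1]$ multiplies it by $y$, and its value at $y=1$ is $\chi(V)$.

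For a non-zero polynomial $W$ with $W(0)=0$ and Milnor fiber $F_W$ at the origin, set
\[
\sigma(W;y)=1-\hsp\big(H^*(F_W)\big).
\]
Set also $\sigma(0;y)=1$. If $f$ has an isolated critical point, then $\sigma(f;y)=(-1)^n\sum_jy^{\beta_j}$, by the definition and the symmetry of the spectrum \cite{St}. The Thom--Sebastiani theorem for arbitrary singularities \cite{DL99} says that
\begin{equation}\label{eqTS}
\sigma(W+W';y)=\sigma(W;y)\,\sigma(W';y)
\end{equation}
for polynomials in disjoint sets of variables. If $W$ is weighted homogeneous of degree $m$ for positive integer weights, then $H^*(F_W)\simeq H^*(W^{-1}(1))$ as mixed Hodge structures, and the geometric monodromy is the action of $e^{2\pi i/m}\in\bG_m$.
\end{subs}

\begin{subs}{\bf Contact loci.}
Inside the space $\bA^{nm}$ of $m$-jets centered at the origin, let
\[
\sX_{m,1}=\{\gamma\mid f(\gamma)\equiv t^m\bmod t^{m+1}\},\qquad
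\sX_{>m}=\{\gamma\mid f(\gamma)\equiv0\bmod t^{m+1}\}.
\]
The group $\bG_m$ acts on jets by rescaling $t$, and the $m$-th roots of unity preserve $\sX_{m,1}$. Let $\tilde E_I$ be the Denef--Loeser cover of $E_I^\circ\cap\rho^{-1}(0)$. It is \'etale and cyclic of degree $N_I$. For $k\in\bR^I$ write $N(k)=\sum_{i\in I}k_iN_i$ and $\nu(k)=\sum_{i\in I}k_i\nu_i$. The formulas for the equivariant and the naive motivic zeta function in terms of $\rho$, see \cite{DL98} and \cite[\S3]{DL01}, give
\begin{align}
y^{-nm}\,\hsp[\sX_{m,1}]&=\sum_I(y-1)^{|I|-1}\,\hsp[\tilde E_I]\sum_{k\in\bZ_{>0}^I,\ N(k)=m}y^{-\nu(k)},\label{eqDL1}\\
y^{-nm}\,\hsp[\sX_{>m}]&=1-\sum_I(y-1)^{|I|}\,\hsp[E_I^\circ\cap\rho^{-1}(0)]\sum_{k\in\bZ_{>0}^I,\ N(k)\le m}y^{-\nu(k)}.\label{eqDL2}
\end{align}
By the same references,
\begin{equation}\label{eqDL3}
\hsp\big(H^*(F_f)\big)=\sum_I(1-y)^{|I|-1}\,\hsp[\tilde E_I].
\end{equation}
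\end{subs}

\begin{subs}{\bf Limits of Hodge structures.}\label{subsLim}
Let $\pi:Y\to\Delta$ be a projective morphism from a manifold to a disc with coordinate $t$. Assume that $\pi$ is smooth over $t\ne0$ and that $D=\pi^*0=\sum_iN_iE_i$ has simple normal crossings support $E$. Write $\Omega^p_\pi$ for the bundle of relative $p$-forms with logarithmic poles along $E$. For $\theta\in\bR$ and $0<\epsilon\ll1$ set
\[
\cH^{p,q}_\theta=R^q\pi_*\big(\Omega^p_\pi(\lfloor\theta D\rfloor)\big),\qquad
\cG_\theta=\cO_Y(\lfloor\theta D\rfloor)/\cO_Y(\lfloor(\theta-\epsilon)D\rfloor).
\]
Let $N$ be a common multiple of the $N_i$, and let $\pi':Y'\to\Delta'$ be the normalized base change by $u^N=t$. We use the following result of Steenbrink \cite[\S2]{St}. The sheaves $R^q\pi'_*\Omega^p_{\pi'}$ are locally free, and they are the Hodge bundles of the canonical extension. Their fibers at $u=0$ are the pieces $\gr_F^pH^{p+q}_{\lim}$ of the limit mixed Hodge structure, on which $T$ acts through the Galois group of $\Delta'/\Delta$.

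The bundle $\Omega^p_{\pi'}$ is the pullback of $\Omega^p_\pi$, and the direct image of $\cO_{Y'}$ on $Y$ is $\bigoplus_{k=0}^{N-1}u^k\cO_Y(\lfloor kD/N\rfloor)$. Hence, as $\cO_\Delta$-modules,
\begin{equation}\label{eqEig}
R^q\pi'_*\Omega^p_{\pi'}=\bigoplus_{k=0}^{N-1}u^k\,\cH^{p,q}_{k/N}.
\end{equation}
Modulo $u$, the $k$-th summand is the part on which the Gauss--Manin connection over $\Delta$ has residue eigenvalue $-k/N$. There $T=e^{2\pi ik/N}$. Thus for $\theta\in[0,1)$,
\begin{equation}\label{eqSt}
\gr_F^p\big(H^{p+q}_{\lim}\big)_\theta\simeq H^q(Y,\Omega^p_\pi\otimes\cG_\theta).
\end{equation}
\end{subs}

\section{The scaling limit of contact loci}\label{secJets}

In this section the singularity of $f$ is arbitrary.

\begin{lemma}\label{lemJet}
For all $m\ge1$,
\[
\sigma(f_m;y^{-1})=y^{-nm}\big(\hsp[\sX_{>m}]-\hsp[\sX_{m,1}]\big).
\]
\end{lemma}

\begin{proof}
The polynomial $f_m$ has degree $m$ for the $\bG_m$-action on jets, whose weights are positive. Let $F=f_m^{-1}(1)$ and $F_0=f_m^{-1}(0)$. Let $\hsp[F]_0$ be the part of $\hsp[F]$ with integer exponents. Since $\bA^{nm}\setminus F_0$ is the quotient of $F\times\bG_m$ by the $m$-th roots of unity,
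\[
\hsp[F_0]=y^{nm}-(y-1)\,\hsp[F]_0 .
\]
The variety $F$ is empty or smooth of dimension $nm-1$. Poincar\'e duality exchanges the index $(p,\theta)$ with $(nm-1-p,1-\theta)$ if $\theta\ne0$, and $(p,0)$ with $(nm-1-p,0)$. Therefore
\[
y^{nm}\sigma(f_m;y^{-1})=y^{nm}-\hsp[F]-(y-1)\,\hsp[F]_0=\hsp[F_0]-\hsp[F].
\]

For $1\le k<m$ let $V_k\subset\bA^{nm}$ be the set of jets along which $f$ has order $k$. Let $a(\gamma)\neq0$ be the coefficient of $t^k$ in $f(\gamma)$. Then $F_0$ is the disjoint union of $\sX_{>m}$ and the $F_0\cap V_k$, and $F$ is the disjoint union of $\sX_{m,1}$ and the $F\cap V_k$.

The substitution $t\mapsto t+ct^{m-k+1}$ preserves $V_k$ and $a$, and it adds $kca(\gamma)$ to $f_m(\gamma)$. Taking $c=1/(ka(\gamma))$ we get an isomorphism $F_0\cap V_k\to F\cap V_k$. It commutes with the $m$-th roots of unity, because $a$ has weight $k$. On $F_0\cap V_k$ the action extends to $\bG_m$, so it is trivial on cohomology. Hence the strata $V_k$ contribute zero to $\hsp[F_0]-\hsp[F]$.
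\end{proof}

Let $\psi_I(\tau)\,d\tau$ be the image of the measure $e^{-\nu(v)}dv$ under the map $N:\bR^I_{>0}\to\bR_{>0}$, with $\psi_I$ continuous. For $\mathrm{Re}\,s\gg0$,
\begin{equation}\label{eqLap}
\int_0^\infty\psi_I(\tau)e^{-s\tau}d\tau=\prod_{i\in I}\frac1{\nu_i+N_is}.
\end{equation}
In the next lemma the $\nu_i$ may have any sign.

\begin{lemma}\label{lemRiem}
Fix $\tau>0$ and let $h=\tau/m$. As $m\to\infty$ through multiples of $N_I$,
\[
h^{|I|-1}\sum_{k\in\bZ^I_{>0},\ N(k)=m}e^{-h\nu(k)}\to N_I\,\psi_I(\tau),\qquad
h^{|I|}\sum_{k\in\bZ^I_{>0},\ N(k)\le m}e^{-h\nu(k)}\to\int_0^\tau\psi_I .
\]
\end{lemma}

\begin{proof}
The second expression is a Riemann sum of mesh $h$ for $e^{-\nu(v)}$ on the simplex $\{v\in\bR^I_{>0}\mid N(v)\le\tau\}$. For the first, complete the primitive linear form $N/N_I$ to a basis $(N/N_I,v')$ of the dual of $\bZ^I$. Then $N_I\psi_I(\tau)$ is the integral of $e^{-\nu(v)}dv'$ over the simplex $\{v\in\bR^I_{>0}\mid N(v)=\tau\}$. Since $N_I\mid m$, the points $hk$ with $N(k)=m$ are exactly the points of this simplex with $v'\in h\bZ^{|I|-1}$. So the first expression is again a Riemann sum.
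\end{proof}

\begin{subs}{\bf Proof of Theorem \ref{thmB}.}
(1) Put $y=e^{\tau/m}$ in Lemma \ref{lemJet}, (\ref{eqDL1}), and (\ref{eqDL2}). As $m\to\infty$ we have $\hsp[\tilde E_I]\to N_I\chi_I$ and $\hsp[E_I^\circ\cap\rho^{-1}(0)]\to\chi_I$. By Lemma \ref{lemRiem}, the limit in the statement exists and equals
\[
1-\sum_I\chi_I\int_0^\tau\psi_I-\sum_I\chi_IN_I^2\,\psi_I(\tau).
\]
By (\ref{eqLap}), the Laplace transform of this continuous function is
\[
\frac{1-Z^{(1)}_f(s)}s-\Zst_f(s)=(-1)^n\Phi_f(s).
\]
The Laplace transform of $\langle P_f,e^{-\tau x}\rangle$ is $\Phi_f(s)$, and the claim follows.

(2) We have $(f+g)_m=f_m+g_m$, a sum in disjoint sets of variables. Apply (\ref{eqTS}) and let $m\to\infty$ through sufficiently divisible integers. By (1),
\[
\langle P_{f+g},e^{-\tau x}\rangle=\langle P_f,e^{-\tau x}\rangle\,\langle P_g,e^{-\tau x}\rangle=\langle P_f*P_g,e^{-\tau x}\rangle
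\]
for all $\tau>0$. These values determine a distribution with finite support. \hfill$\Box$
\end{subs}

\begin{subs}{\bf Independence of choices.}\label{subsInd}
A formal change of coordinates on $\bA^n$ changes each $f_m$ by an automorphism of $\bA^{nm}$ fixing the origin. By Theorem \ref{thmB} (1), $P_f$ depends only on the right equivalence class of the germ of $f$.

In the setting of \ref{subsCY}, the $m$-th coefficient of the motivic zeta function of $(X,\omega)$ at $c$ is independent of the model. Its Hodge realization is given by the right-hand side of (\ref{eqDL1}), with $\tilde E_I$ the Denef--Loeser cover of the whole stratum $E_I^\circ$, see \cite[\S2]{HN}. By Lemma \ref{lemRiem}, its value at $y=e^{\tau/m}$ tends to $\langle P_{X,\omega,c},e^{-\tau x}\rangle$ along sufficiently divisible $m$. Hence $P_{X,\omega,c}$ is independent of $Y$.
\end{subs}

\section{An averaged Riemann--Roch formula}\label{secRR}

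Let $Y$ be a smooth projective variety of dimension $n$. Let $D=\sum_iN_iE_i$ be an effective divisor with simple normal crossings support $E$. From now on $y=e^h$. We work in the ring $H^{2*}(Y,\bR)[[h]]$, graded so that $h$ and the divisor classes have degree one. The symbol $O_k$ stands for terms of degree at least $k$.

For a vector bundle $\cE$ on $Y$ and for $\theta\in\bR$, define
\[
\Lambda(\cE)=\mathrm{td}(\cE^\vee)\sum_p(-y)^p\,\mathrm{ch}(\wedge^p\cE),\qquad
B(\theta)=\prod_i\frac{E_i\,e^{-\{\theta N_i\}E_i}}{1-e^{-E_i}},
\]
where $\{\cdot\}$ is the fractional part. The residue sequence gives $c(T_Y)=c(T_Y(-\log E))\prod_i(1+E_i)$. Hence
\begin{equation}\label{eqTd}
\mathrm{td}(T_Y)\,\mathrm{ch}\big(\cO_Y(\lfloor\theta D\rfloor)\big)=\mathrm{td}\big(T_Y(-\log E)\big)\,B(\theta)\,e^{\theta D}.
\end{equation}

\begin{lemma}\label{lemLW}
If $\cE$ has rank $e$ and Chern classes $c_k$, then
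\[
\Lambda(\cE)=(-1)^ey^{e/2}\Big(\sum_{k=0}^eh^kc_{e-k}\Big)\Big(1+\frac{hc_1}{12}+\frac{eh^2}{24}+O_4\Big).
\]
\end{lemma}

\begin{proof}
Let $A(z)=\sinh(z/2)/(z/2)$, so that $\log A(z)=z^2/24+O(z^4)$. A Chern root $\xi$ of $\cE$ contributes the factor
\[
\frac{(1-ye^{\xi})\,\xi}{e^\xi-1}=-y^{1/2}(h+\xi)\frac{A(h+\xi)}{A(\xi)}=-y^{1/2}(h+\xi)\Big(1+\frac{h\xi}{12}+\frac{h^2}{24}+O_4\Big).\qedhere
\]
\end{proof}

\begin{lemma}\label{lemAv}
Let $Q=\sum_{i<j}\frac{N_{ij}^2}{N_iN_j}E_iE_j$. Then
\[
\int_0^1B(\theta)\,d\theta=1+\frac Q{12}+O_3,\qquad
\int_0^1\frac{hy^\theta}{y-1}B(\theta)\,d\theta=1+\frac1{12}\Big(Q-h\sum_i\frac{E_i}{N_i}\Big)+O_3 .
\]
\end{lemma}

\begin{proof}
In terms of the Bernoulli polynomials $B_k$,
\[
B(\theta)=\prod_i\sum_{k\ge0}B_k(\{\theta N_i\})\frac{(-E_i)^k}{k!},\qquad
\frac{hy^\theta}{y-1}=\sum_{k\ge0}B_k(\theta)\frac{h^k}{k!}.
\]
For positive integers $a,b,k$ one has
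\[
\int_0^1B_k(\{a\theta\})\,d\theta=0,\qquad
\int_0^1B_1(\{a\theta\})B_1(\{b\theta\})\,d\theta=\frac{\gcd(a,b)^2}{12ab}.
\]
The second formula is Franel's integral. It follows from Parseval's identity applied to $B_1(\{\theta\})=-\sum_{l\ge1}\sin(2\pi l\theta)/(\pi l)$. By the first formula, the terms of degree one and the terms in $E_i^2$ and $h^2$ integrate to zero. The second formula gives the coefficients of $E_iE_j$ and of $hE_i$.
\end{proof}

On $E_I=\bigcap_{i\in I}E_i$, the bundle $\Omega^1_Y(\log E)$ is an extension of a trivial bundle by the logarithmic cotangent bundle of $E_I$. So the logarithmic Gauss--Bonnet formula gives
\begin{equation}\label{eqGB}
\int_Yc_{n-|I|}\big(\Omega^1_Y(\log E)\big)\prod_{i\in I}E_i=(-1)^{n-|I|}\chi(E_I^\circ).
\end{equation}
This includes $I=\emptyset$, with $E_\emptyset^\circ=Y\setminus E$. Finally, let $V$ be smooth and projective of dimension $e$. Then $\hsp[V]=\int_V\Lambda(\Omega^1_V)$ by Riemann--Roch, and Lemma \ref{lemLW} yields the identity of \cite{LW}:
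\begin{equation}\label{eqLW}
y^{-e/2}\,\hsp[V]=\chi(V)\Big(1+\frac{eh^2}{24}\Big)-\frac{h^2}{12}\,K_V\cdot c_{e-1}(T_V)+O(h^3).
\end{equation}

\section{Proofs of the sum rules}\label{secProofs}

\begin{subs}{\bf Proof of Theorem \ref{thmA}.}
At $s=\infty$ we have $\Phi_f(s)=\langle P_f,1\rangle s^{-1}-\langle P_f,x\rangle s^{-2}+O(s^{-3})$. Comparing with (\ref{eqZst}) and Definition \ref{defP}, we get $\langle P_f,1\rangle=(-1)^{n-1}(\sum_iN_i\chi_i-1)=\mu$ and
\begin{equation}\label{eqM}
\langle P_f,x\rangle=(-1)^{n-1}M,\qquad\text{where}\quad
M:=\sum_i\Big(\nu_i-\frac1{N_i}\Big)\chi_i-\sum_{i<j}\frac{N_{ij}^2}{N_iN_j}\chi_{ij}.
\end{equation}
So the two assertions of the theorem are equivalent. By \ref{subsInd}, $M$ depends only on the right equivalence class of $f$. If $n=1$, we may take $f=x_1^d$. Then $M=1-1/d$, the spectrum is $1/d,\dots,(d-1)/d$, and both sides of (\ref{eqMain}) equal $(d-1)(d-2)/d$. Assume from now on that $n\ge2$.

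\medskip
{\it Step 1: compactification.} The germ $f$ is finitely determined. So we may add to it a general combination of all monomials of degrees in a range $[d_0,d]$, with $d_0\gg0$. By Bertini's theorem, the projective closure $Z$ of $f^{-1}(0)$ is then smooth away from the origin and transverse to the hyperplane at infinity. The closures of the fibers $f^{-1}(t)$ form a family over $\bA^1$ with smooth total space.

Compactifying over $t=\infty$, we obtain a smooth projective variety $X$ of dimension $n$ with a morphism $X\to\bP^1$. Its fiber over $0$ is $Z$. It has a unique critical point $o$ on $Z$, where its germ is $f$. Let $X_t$ be a general fiber and $U=X\setminus Z$.

Let $\rho:Y\to X$ be a projective log resolution of $Z$ that factors through the blow-up of $o$ and is an isomorphism away from $o$. Let $\pi:Y\to\bP^1$ be the induced morphism, $D=\pi^*0=\sum_iN_iE_i$, and $E=D_{\mathrm{red}}$. We may assume that the strict transform of $Z$ is smooth. Its components have $N_i=\nu_i=1$, and all other strata of $E$ lie over $o$. Hence in the definition of $M$ we may replace $\chi_i$ and $\chi_{ij}$ by $\chi(E_i^\circ)$ and $\chi(E_{ij}^\circ)$.

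Put $\Psi=\hsp(H^*_{\lim})$, for the limit at $t=0$. There is a long exact sequence of mixed Hodge structures relating $H^*(Z)$, $H^*_{\lim}$, and $\tilde H^*(F_f)$, compatible with $T$, see \cite[\S3]{St}. It gives
\begin{equation}\label{eqVan}
\Psi-\hsp[Z]=(-1)^{n-1}\sum_jy^{\beta_j}.
\end{equation}
In particular $\chi(X_t)-\chi(Z)=(-1)^{n-1}\mu$.

\medskip
{\it Step 2: the spectrum as an average.} Write $\Omega=\Omega^1_Y(\log E)$, and consider the right-continuous step function
\[
G(\theta)=\sum_p(-y)^p\,\chi\big(Y,\wedge^p\Omega\otimes\cO_Y(\lfloor\theta D\rfloor)\big).
\]
Near $D$, wedging with $dt/t$ gives exact sequences $0\to\Omega^{p-1}_\pi\to\wedge^p\Omega\to\Omega^p_\pi\to0$. So the jump of $G$ at $\theta$ is
\[
G(\theta)-G(\theta^-)=(1-y)\sum_p(-y)^p\chi(\Omega^p_\pi\otimes\cG_\theta).
\]
By (\ref{eqSt}) and summation by parts,
\begin{equation}\label{eqParts}
(1-y)\Psi=\sum_{\theta\in[0,1)}y^\theta\big(G(\theta)-G(\theta^-)\big)=yG(1^-)-G(0^-)-h\int_0^1y^\theta G(\theta)\,d\theta .
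\end{equation}
The complex $\wedge^\bullet\Omega\otimes\cO_Y(-E)$ computes $H^*_c(U)$ with its Hodge filtration. Thus
\[
G(0^-)=\hsp[U]=\hsp[X]-\hsp[Z].
\]

The class of $D$ is that of $X_t$, which is disjoint from $E$. Hence $D\cdot E_i=0$ for all $i$, and $B(\theta)e^{\theta D}=B(\theta)+\theta D$. Moreover $\Omega|_{X_t}$ is an extension of $\Omega^1_{X_t}$ by a trivial line bundle, so $\int_Y\Lambda(\Omega)D=(1-y)\,\hsp[X_t]$. By Riemann--Roch and (\ref{eqTd}),
\[
G(\theta)=\int_Y\Lambda(\Omega)B(\theta)+\theta(1-y)\,\hsp[X_t].
\]
Since $B$ has period one, $G(1^-)=G(0^-)+(1-y)\,\hsp[X_t]$. We substitute these expressions in (\ref{eqParts}), use $h\int_0^1\theta y^\theta d\theta=y-(y-1)/h$, and divide by $1-y$. The result is
\begin{equation}\label{eqKey}
\Psi-\hsp[Z]=R-\hsp[X]+\frac{y-1}h\,\hsp[X_t],\qquad
R:=\int_Y\Lambda(\Omega)\int_0^1\frac{hy^\theta}{y-1}B(\theta)\,d\theta .
\end{equation}

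\medskip
{\it Step 3: expansion to second order.} Let $c_k=c_k(\Omega)$. The factor $\sum_kh^kc_{n-k}$ of Lemma \ref{lemLW} is homogeneous of degree $n$. So a term of degree $j$ in the remaining factors contributes a multiple of $h^j$ to the integral over $Y$. By Lemmas \ref{lemLW} and \ref{lemAv},
\[
y^{-n/2}R=(-1)^n\int_Y\bigg(c_n\Big(1+\frac{nh^2}{24}\Big)+\frac{h^2}{12}\Big(c_1c_{n-1}-c_{n-1}\sum_i\frac{E_i}{N_i}+c_{n-2}Q\Big)\bigg)+O(h^3).
\]
Now $c_1=K_Y+E=\rho^*K_X+\sum_i\nu_iE_i$. By (\ref{eqGB}),
\[
y^{-n/2}R=\chi(U)\Big(1+\frac{nh^2}{24}\Big)-\frac{h^2}{12}\Big(M+K_X\cdot\rho_*c_{n-1}\big(T_Y(-\log E)\big)\Big)+O(h^3).
\]
Apply (\ref{eqLW}) to $X$ and to $X_t$. Note that $K_{X_t}=K_X|_{X_t}$ and $y^{-1/2}(y-1)/h=1+h^2/24+O(h^4)$. Then (\ref{eqKey}) becomes
\begin{equation}\label{eqExp}
y^{-n/2}\big(\Psi-\hsp[Z]\big)=\big(\chi(X_t)-\chi(Z)\big)\Big(1+\frac{nh^2}{24}\Big)-\frac{h^2}{12}\big(M-K_X\cdot\eta\big)+O(h^3).
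\end{equation}
Here, with $\iota:X_t\to X$ the inclusion,
\[
\eta=c_{n-1}(T_X)-\rho_*c_{n-1}\big(T_Y(-\log E)\big)-\iota_*c_{n-2}(T_{X_t})\in H^{2n-2}(X,\bQ).
\]

We claim that $\eta=0$. Over $X\setminus\{o\}$ the map $\rho$ is an isomorphism and $Z$ is smooth. So on this open set
\[
c(T_X)-c\big(T_X(-\log Z)\big)=c(T_X)\frac{Z}{1+Z}=\iota_*c(T_{X_t}),
\]
since $Z$ and $X_t$ have the same class. Thus $\eta$ vanishes on $X\setminus\{o\}$. The local cohomology of $X$ at $o$ is concentrated in degree $2n$, so the restriction to $X\setminus\{o\}$ is injective on $H^{2n-2}$. This proves the claim.

Finally we compare the coefficients of $h^2$ in (\ref{eqExp}), using (\ref{eqVan}):
\[
\frac12\sum_j\Big(\beta_j-\frac n2\Big)^2=\frac{n\mu}{24}-\frac{(-1)^{n-1}M}{12}.
\]
This is (\ref{eqMain}). \hfill$\Box$
\end{subs}

\begin{subs}{\bf Proof of Corollary \ref{corJet}.}
We expand (\ref{eqDL1}) and (\ref{eqDL2}) modulo $h^2$. In (\ref{eqDL1}) only the sets with $|I|\le2$ contribute. Since $N\mid m$, the equation $k_iN_i+k_jN_j=m$ has $mN_{ij}/(N_iN_j)-1$ solutions in positive integers. Using (\ref{eqDL3}), we obtain
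\begin{align*}
y^{-nm}\,\hsp[\sX_{m,1}]&\equiv\hsp\big(H^*(F_f)\big)-mh\Big(\sum_i\nu_i\chi_i-\sum_{i<j}\frac{N_{ij}^2}{N_iN_j}\chi_{ij}\Big),\\
y^{-nm}\,\hsp[\sX_{>m}]&\equiv1-mh\sum_i\frac{\chi_i}{N_i}.
\end{align*}
By Lemma \ref{lemJet}, (\ref{eqM}), and the symmetry of the spectrum,
\[
\sigma(f_m;y^{-1})\equiv\sigma(f;y)+mhM\equiv(-1)^n\mu\Big(1+h\Big(\frac n2-m\bar\al(f)\Big)\Big)\pmod{h^2}.
\]
So $\sigma(f_m;1)=(-1)^n\mu$, and the quotient in the statement is $m\bar\al(f)-n/2$. We conclude by Theorem \ref{thmA}. \hfill$\Box$
\end{subs}

\begin{subs}{\bf Proof of Theorem \ref{thmC}.}
Let $\Sigma\subset C$ be a finite set outside which $\pi$ is smooth and $\omega$ generates the relative canonical bundle. Let $D=\pi^*\Sigma=\sum_iN_iE_i$ and $E=D_{\mathrm{red}}$. Define $\Omega^p_\pi$ and $\cH^{p,q}_\theta$ as in \ref{subsLim}, now over all of $C$. Then $c_1(\Omega^1_\pi)=\sum_i\nu_iE_i$.

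By (\ref{eqEig}), at a point of $\Sigma$ the pullback of $\cH^{p,q}_0$ has colength $\sum_{k=0}^{N-1}\mathrm{length}(\cH^{p,q}_{k/N}/\cH^{p,q}_0)$ in the Hodge bundle of the canonical extension. Dividing by $N$ and summing over $\Sigma$ gives
\begin{equation}\label{eqPar}
d^{p,q}=\int_0^1\deg\cH^{p,q}_\theta\,d\theta .
\end{equation}
Let $g$ be the genus of $C$ and $X_t$ a general fiber. Put $\mathcal D(y)=\sum_{p,q}(-1)^{p+q}d^{p,q}y^p$. By the Leray spectral sequence and Riemann--Roch on $C$,
\[
\int_0^1\sum_p(-y)^p\chi\big(Y,\Omega^p_\pi(\lfloor\theta D\rfloor)\big)\,d\theta=\mathcal D(y)+(1-g)\,\hsp[X_t].
\]
On the other hand, $T_Y(-\log E)$ is an extension of $\pi^*T_C(-\log\Sigma)$ by the dual of $\Omega^1_\pi$, and
\[
\pi^*\mathrm{td}\big(T_C(-\log\Sigma)\big)\,e^{\theta D}=1+\big(1-g+(\theta-\tfrac12)|\Sigma|\big)X_t .
\]
By Riemann--Roch on $Y$ and (\ref{eqTd}), the integrand above equals
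\[
\int_Y\Lambda(\Omega^1_\pi)B(\theta)+\big(1-g+(\theta-\tfrac12)|\Sigma|\big)\,\hsp[X_t].
\]
Hence $\mathcal D(y)=\int_Y\Lambda(\Omega^1_\pi)\int_0^1B(\theta)\,d\theta$.

Let $c_k=c_k(\Omega^1_\pi)$. This bundle has rank $r$, and $\dim Y=r+1$. So Lemmas \ref{lemLW} and \ref{lemAv} give
\[
\mathcal D(y)=(-1)^r\frac h{12}\int_Y\big(c_1c_r+c_{r-1}Q\big)+O(h^2).
\]
On each $E_i$ the bundles $\Omega^1_\pi$ and $\Omega^1_Y(\log E)$ have the same Chern classes. Taking the coefficient of $h$ and using (\ref{eqGB}), we find
\[
12\sum_{p,q}(-1)^{p+q}p\,d^{p,q}=\sum_i\nu_i\,\chi(E_i^\circ)-\sum_{i<j}\frac{N_{ij}^2}{N_iN_j}\,\chi(E_{ij}^\circ).
\]
The right-hand side is $\sum_c\langle P_{X,\omega,c},x\rangle$, by expansion at $s=\infty$ as in (\ref{eqM}). This proves the first formula.

If $t$ is a local parameter at $c\in\Sigma$, then $t^{-j}\omega$ is a section of $\cH^{r,0}_\theta$ near $c$ exactly when $j\le w_c+\theta$. Since $\int_0^1\lfloor w_c+\theta\rfloor d\theta=w_c$, formula (\ref{eqPar}) gives $d^{r,0}=\sum_cw_c$. Each $P_{X,\omega,c}$ has mass $\sum_{i\in S_c}N_i\chi(E_i^\circ)=\chi(X)$, so (\ref{eqCY}) follows. \hfill$\Box$
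\end{subs}

\section{Examples}\label{secEx}

\begin{subs}{\bf Cones.}\label{subsCone}
Let $f$ be homogeneous of degree $d\ge2$, defining a smooth hypersurface $V\subset\bP^{n-1}$. Let $\chi_0=\chi(\bP^{n-1}\setminus V)$. Blowing up the origin gives
\[
Z^{(1)}_f(s)=\frac{\chi_0s+n}{(s+1)(n+ds)},\qquad
\Zst_f(s)=Z^{(1)}_f(s)+\frac{(d^2-1)\chi_0}{n+ds}.
\]
The pole coming from the strict transform cancels in $\Phi_f$, and $P_f=\mu\,\delta_{n/d}$. Theorem \ref{thmA} gives $\Var(f)=(n-2n/d)/12$.
\end{subs}

\begin{subs}{\bf Two remarkable numbers.}
Let $f=y^4+2x^3y^2+x^6+x^5y$. The exceptional divisors $E_1,\dots,E_5$ of the minimal resolution have
\[
(N_i,\nu_i)=(4,2),\ (6,3),\ (12,5),\ (13,6),\ (26,11).
\]
The divisor $E_3$ meets $E_1$, $E_2$, and $E_5$, while $E_5$ also meets $E_4$ and the strict transform. One finds
\begin{align*}
Z^{(1)}_f(s)&=\frac4{5+12s}+\frac1{(5+12s)(11+26s)}+\frac1{11+26s}+\frac1{(11+26s)(1+s)},\\
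\Zst_f(s)&=-\frac{24}{5+12s}+\frac4{(5+12s)(11+26s)}-\frac{338}{11+26s}+\frac1{(11+26s)(1+s)}.
\end{align*}
Hence $P_f=2\delta_{5/12}+14\delta_{11/26}$ and $\langle P_f,x\rangle=527/78$. The spectral numbers below $1$ are $5/12$, $11/12$, and $15/26,17/26,\dots,25/26$. So $\mu=16$ and $6\sum_j(\beta_j-1)^2=721/78=16-527/78$, as predicted.
\end{subs}

\begin{subs}{\bf A double pole.}
For $f=x^5+x^2y^2+y^5$ one finds
\[
\Phi_f(s)=\frac{11}{s+1/2}-\frac1{10\,(s+1/2)^2}.
\]
Thus $\langle P_f,x\rangle=11/2+1/10$. The spectrum consists of $1$ and of the numbers $1\pm b$ with $b=\frac12,\frac3{10},\frac3{10},\frac1{10},\frac1{10}$. So $6\sum_j(\beta_j-1)^2=27/5=11-28/5$. Here the failure of the quasi-homogeneous identity is entirely due to the double pole.
\end{subs}

\begin{subs}{\bf Thom--Sebastiani sums.}\label{subsTS}
Let $f=x^3+y^3$ and $g=w(z^2+w^3)$. In \cite{BLSZ} it is noted that $2/3$ and $5/8$ are remarkable for $f$ and $g$, whereas $31/24$ is not remarkable for $f+g$. We have $P_f=4\delta_{2/3}$ by \ref{subsCone}, and the minimal resolution of $g$ gives $P_g=5\delta_{5/8}$. By Theorem \ref{thmB}, $P_{f+g}=20\delta_{31/24}$.
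\end{subs}

\begin{subs}{\bf Surface singularities.}
Let $n=3$. For $0<\beta<3$ we have
\[
(\beta-\tfrac32)^2=B_2(\{\beta\})+\tfrac1{12}+2\max(1-\beta,0)+2\max(\beta-2,0).
\]
A'Campo's formula for the eigenvalues and the identity $\sum_{k=0}^{a-1}B_2(k/a)=1/(6a)$ give $6\sum_jB_2(\{\beta_j\})=\sum_i\chi_i/N_i-1$. Substituting in (\ref{eqMain}), we obtain for every isolated surface singularity in $\bC^3$
\[
24\sum_{\beta_j<1}(1-\beta_j)=\sum_i(N_i-\nu_i)\chi_i+\sum_{i<j}\frac{N_{ij}^2}{N_iN_j}\chi_{ij}.
\]
\end{subs}

\begin{subs}{\bf Elliptic curves and quintics.}
For a semistable elliptic surface, a fiber of type $I_b$ contributes $-b$ to the left-hand side of (\ref{eqCY}), through a double pole. We recover the classical formula $\sum b=12\,d^{1,0}$.

For Calabi--Yau threefolds with $h^{1,0}=0$, the right-hand side of (\ref{eqCY}) is
\[
-(\chi(X)+36)\,d^{3,0}-12\,d^{2,1}.
\]
Consider a Lefschetz pencil of quintics in $\bP^4$. Here $\chi(X)=-200$ and $d^{3,0}=1$, and there are $1280$ nodal fibers. Blowing up a node shows that $P_{X,\omega,c}=(\chi(X)+2)\delta_{w_c}-2\delta_{w_c+1}$ at each of them. So (\ref{eqCY}) reads $-2560=164-12\,d^{2,1}$, that is, $d^{2,1}=227$. This is the degree of the cokernel of the map $\cO_{\bP^1}(1)^{25}\to\cO_{\bP^1}(2)^{126}$ in the description of $H^{2,1}$ by the Jacobian ring.
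\end{subs}

\end{document}
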